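# A short proof of the Ladu–Tagliente theorem on 4-manifolds with fundamental group $\mathbb Z_{4k}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ladu and Tagliente proved that the smoothable 4-manifold with fundamental group $\mathbb Z_{4k}$, non-spin universal cover and $b_2^\pm\ge 15$ has infinitely many smooth structures. We give a short proof, valid for $b_2^\pm\ge 10$. It consists of two explicit gluing constructions and one knot surgery. We also extend their theorem on the groups $\mathbb Z_2\times G$ to all finite groups of even order.

## 1. Introduction

All manifolds are oriented. Let $n,a,b\ge1$. By Hambleton and Kreck [HK2, Theorem C], there is exactly one homeomorphism type $Q_n(a,b)$ of closed smoothable 4-manifold with
$$\pi_1=\mathbb Z_n,\qquad b_2^+=a,\qquad b_2^-=b$$
and non-spin universal cover. The last condition is equivalent to the intersection form being odd. This is the manifold meant by "the smoothable non-spin manifold" in [LT], as the uniqueness statement in §3 there makes precise. Even forms are treated neither there nor here.

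**Known results.** For odd $a=b\ge 9$, Baykur and Hamada [BH] found infinitely many smooth structures on $Q_1(a,b)$. Torres [To] showed how to introduce a cyclic fundamental group when $b_2^+$ is odd.

The hard case is that of even $a$ and $b$, where the Seiberg–Witten invariants vanish for both orientations. Following Levine, Lidman and Piccirillo [LLP], one then uses the invariants of a finite cover. In this way $Q_n(a,b)$ was shown to have infinitely many smooth structures:

- for $n\equiv2\pmod 4$, unless $a=b\le7$, by Baykur, Stipsicz and Szabó [BSS];
- for $n\equiv0\pmod4$ and $a,b\ge15$, by Ladu and Tagliente [LT, Theorem 1.1].

Baykur [B] has recently found smaller examples of signature zero, including examples with finite cyclic fundamental group. We do not use them.

**Theorem A.** *For every even $n$ and all $a,b\ge10$, the manifold $Q_n(a,b)$ has infinitely many pairwise non-diffeomorphic smooth structures.*

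This contains [LT, Theorem 1.1]. The contribution is the proof, and we claim no record for the constant $10$. The same method gives the following, which for $\Gamma=\mathbb Z_2\times G$ is [LT, Theorem 1.2].

**Theorem B.** *Every finite group $\Gamma$ of even order is the fundamental group of a closed 4-manifold with signature zero and even $b_2^+$ that has infinitely many pairwise non-diffeomorphic irreducible smooth structures.*

**What is new.** The proof in [LT] glues $4k$ Baykur–Hamada manifolds along a graph with cycles. This creates a fundamental group, which is killed by $4k$ torus surgeries. The surgery tori and their duals are found from arc diagrams in the fibre of a Lefschetz fibration. The results are distinguished by iterating the Morgan–Mrowka–Szabó formula and applying the adjunction inequality.

We replace these steps by one observation. The double of a manifold along a genus two surface has a free involution that acts near a rim torus as a *translation* (Lemma 1). A translation has roots of every order, so a fibre sum with $T^2\times S^2$ turns the involution into a free action of $\mathbb Z_{2m}$, for any $m$ (Lemma 2). The pieces are glued along a tree, so there is no fundamental group to kill. One knot surgery then gives the infinite family (Lemma 3). No result of [LT] is used.

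The equivariant double is taken from [BSS, §2.2], and rim tori are due to Fintushel and Stern [FS1]. For $d=1$, Lemma 2 is the classical way of producing a cyclic fundamental group by two logarithmic transforms, seen in the universal cover.

## 2. Quoted results

We regard $S^1$ and $D^2$ as subsets of $\mathbb C$ and write $(u,z)$ for points of $T^2=S^1\times S^1$. Surfaces are closed, connected and orientable unless stated otherwise. The *exterior* of a surface is the complement of an open tubular neighbourhood. Group actions are smooth and preserve orientation. **They need not preserve any symplectic form.**

A *fibre sum* of two 4-manifolds along square-zero surfaces of equal genus is obtained by gluing the exteriors by an orientation-reversing isomorphism of the boundary circle bundles. Signatures add under this operation. For tori, Euler characteristics add too.

Call a surface in a closed symplectic 4-manifold **good** if it is symplectic, has square zero, and its exterior is simply connected and contains a surface of odd square.

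Besides the homeomorphism classification above, Theorem A uses four results.

**(BH)** *For each odd $a\ge9$ there is a closed, simply connected, minimal symplectic 4-manifold $B_a$ with $b_2^+=b_2^-=a$ that contains a good surface of genus two. For $a\ge11$ it also contains a good torus.*

These are the manifolds of [BH, Theorem A and Addendum 11], which are also the starting point of [LT]. The two surfaces are recorded in this form in [BSS, §3]; see also [Tag, §3].

**(G)** [G, Theorem 1.4 and Lemma 1.6]. *A fibre sum of two closed symplectic 4-manifolds along symplectic surfaces is symplectic, and symplectic surfaces away from the gluing region stay symplectic. Disjoint Lagrangian tori with linearly independent real homology classes become symplectic after a small perturbation of the form.*

In the first statement, areas and surface orientations are matched by multiplying one form by a nonzero constant, possibly negative.

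For a closed simply connected $X$ with $b_2^+>1$, we regard the Seiberg–Witten invariant $SW_X$ as an element of the Laurent polynomial ring $\mathbb Z[H_2(X)]$. The sum $\|SW_X\|$ of the absolute values of its coefficients is an invariant of oriented diffeomorphism.

**(T)** [Tau]. *If such an $X$ is symplectic, then $SW_X\ne0$.*

Let $T^2\times D^2\subset X$ have coordinates $(u,z,w)$ and core torus $R$. Let $C_K$ be the exterior of a knot $K\subset S^3$. *Knot surgery* produces a manifold $X_K$ by replacing $T^2\times D^2$ with $S^1\times C_K$. We match the $z$-circle with the factor $S^1$, the $u$-circle with the meridian of $K$, and the $w$-circle with the longitude. This does not change $\chi$ or $\sigma$.

**(K)** [FS2], in the form given in [FS3, Lecture 3]. *If $X$ is closed, $b_2^+(X)>1$ and $X\setminus R$ is simply connected, then*
$$SW_{X_K}=SW_X\cdot\Delta_K(t^2)$$
*under the natural identification $H_2(X_K)=H_2(X)$. Here $t=[R]$, and $\Delta_K$ is the symmetrized Alexander polynomial.*

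We also use two elementary facts.

**(E1)** If a union of disjoint surfaces in $X$ has simply connected complement, then $X$ is simply connected and the classes of the surfaces are linearly independent. Indeed, loops can be pushed off the surfaces. Also, each meridian bounds in the complement, which gives a 2-cycle meeting that surface once and missing the others.

**(E2)** If $X\setminus R$ is simply connected, then so is $X_K$, whether or not $X$ is closed. This follows from van Kampen's theorem, because $\pi_1(S^1\times C_K)$ is normally generated by loops in the boundary.

## 3. Proof of Theorem A

**Definition.** An *$n$-block* $(X,R,g)$ consists of a closed symplectic 4-manifold $X$, a good torus $R\subset X$, and a generator $g$ of a free $\mathbb Z_n$-action on $X$. We require that, on some oriented tubular neighbourhood $T^2\times D^2$ of $R$,
$$g(u,z,w)=(u,\;e^{2\pi i/n}z,\;w).\tag{1}$$
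The block has *type $(a,b)$* if $X/\mathbb Z_n$ has $b_2^+=a$ and $b_2^-=b$. Since $X$ is simply connected, this means
$$\chi(X)=n(2+a+b),\qquad \sigma(X)=n(a-b).$$

Thus a 1-block is just a symplectic manifold with a good torus.

**Lemma 1.** *If a closed symplectic 4-manifold $B$ contains a good surface $S$ of genus two, then there is a 2-block of type $(b_2^+(B)+1,\;b_2^-(B)+1)$.*

*Proof.* **The manifold and the involution.** After rescaling $\omega$, the symplectic neighbourhood theorem identifies a tubular neighbourhood of $S$, with $S$ removed, with
$$N=S\times(-1,1)\times S^1,\qquad \omega=\omega_S+ds\wedge d\theta .$$
The coordinates are $(x,s,z)$ with $z=e^{i\theta}$, and $s\to-1$ as we approach $S$.

View $S$ as the double of a pair of pants, and let $r$ be the reflection exchanging the two halves. By Moser's theorem we may assume $r^*\omega_S=-\omega_S$. Then
$$\varphi(x,s,z)=(r(x),-s,-z)$$
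is a free involution of $N$ that exchanges its ends and satisfies $\varphi^*\omega=-\omega$.

Glue $(B\setminus S,\omega)$ to $(B\setminus S,-\omega)$ along $N$ by $\varphi$. The result is a closed symplectic manifold $Y$, a fibre sum of two copies of $B$, with
$$\chi(Y)=2(\chi(B)+2),\qquad\sigma(Y)=2\sigma(B).$$
Exchanging the two copies defines an orientation-preserving involution $\tau$ of $Y$. It equals $\varphi$ on $N$, so it is free.

**The torus.** Let $c\subset S$ be one of the three circles fixed by $r$, and let
$$R=c\times\{0\}\times S^1 .$$
This is a Lagrangian torus. Choose coordinates $(u,y)\in S^1\times(-1,1)$ near $c$ in which $r(u,y)=(u,-y)$, and put
$$w=2z(y+is).$$
Then $(u,z,w)$ with $|w|\le1$ are coordinates on a tubular neighbourhood of $R$. They are oriented after replacing $u$ by $\bar u$ if necessary. Since $\tau$ changes the signs of $y$, $s$ and $z$, we have $\tau(u,z,w)=(u,-z,w)$. This is (1) for $n=2$.

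**The torus is good.** The hypersurface $\{s=0\}$ contains $R$ and cuts $Y$ into two copies of the exterior of $S$. Each contains a surface of odd square. Each remains simply connected when $R$ is deleted from its boundary. The two pieces then meet in $(S\setminus c)\times S^1$, which is connected. By van Kampen's theorem, $Y\setminus R$ is simply connected. By (E1) and (G), a small perturbation of the form makes $R$ symplectic. ∎

**Lemma 2.** *If there is a $d$-block of type $(a,b)$, then there is an $n$-block of type $(a,b)$ for every positive multiple $n=md$.*

*Proof.* Let $(Y,R,\tau)$ be the $d$-block. Let $E$ be the exterior of $R$, with the coordinates of (1) on $\partial E=T^2\times S^1$. Put $\zeta=e^{2\pi i/n}$ and $S^2=\mathbb C\cup\{\infty\}$. On $T^2\times S^2$ define
$$g(u,z,w)=(u,\;\zeta z,\;\zeta^{d}w).$$
This generates a $\mathbb Z_n$-action, which is free because it is free on the $z$-circle.

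**The manifold.** Let $U\subset\mathbb C$ be the closed disc with centre $2$ and radius $\varepsilon$. Take $\varepsilon$ so small that the discs $U_\ell=\zeta^{d\ell}U$, for $0\le\ell<m$, are disjoint from each other and from $D^2$. Let $P\subset S^2$ be the complement of their interiors. Define
$$\psi:\partial E\to T^2\times\partial U,\qquad \psi(u,z,w)=(u,\;z,\;2+\varepsilon\bar w).$$
Since $g^m(u,z,w)=(u,e^{2\pi i/d}z,w)$, we have
$$g^m\psi=\psi\tau.\tag{2}$$
Attach copies $E_0,\dots,E_{m-1}$ of $E$ to $T^2\times P$, using $g^\ell\psi$ for $E_\ell$, and call the result $X$.

Thus $X$ is a fibre sum of $T^2\times S^2$ with $m$ copies of $Y$. Hence $\chi(X)=m\chi(Y)$ and $\sigma(X)=m\sigma(Y)$. By (G), $X$ is symplectic and $F=T^2\times\{0\}$ is a symplectic torus in it.

**The action.** Extend $g$ from $T^2\times P$ to $X$ by the identity map $E_\ell\to E_{\ell+1}$ for $\ell<m-1$, and by $\tau:E_{m-1}\to E_0$. By (2), this respects the gluing.

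The power $g^m$ acts on every $E_\ell$ as $\tau$, so $g^n=1$. For $0<k<n$, the map $g^k$ either sends every $E_\ell$ to a different copy, or acts on every $E_\ell$ as a nontrivial power of $\tau$. So the action is free.

In the coordinates $(u,z,z^{-d}w)$ on the neighbourhood $T^2\times D^2$ of $F$, the map $g$ has the form (1).

**The torus $F$ is good.** The group $\pi_1\big(T^2\times(P\setminus\{0\})\big)$ is generated by $\pi_1(T^2)$ and loops around the discs $U_\ell$. Each of these generators is freely homotopic into some $\partial E_\ell$. Every $E_\ell$ is simply connected and has connected boundary, so van Kampen's theorem gives $\pi_1(X\setminus F)=1$. Finally, $E_0$ contains a surface of odd square.

Hence $(X,F,g)$ is an $n$-block of type $(a,b)$. ∎

**Lemma 3.** *If there is an $n$-block of type $(a,b)$ with $a\ge2$ and $b\ge1$, then $Q_n(a,b)$ has infinitely many pairwise non-diffeomorphic smooth structures.*

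*Proof.* Let $(X,R,g)$ be the block. For $j\ge1$, let $K_j$ be the twist knot with
$$\Delta_{K_j}(t)=1+j(t-2+t^{-1}).$$
Let $X_j$ be the result of knot surgery on $R$ with $K_j$, using the coordinates of (1).

The action on the exterior of $R$ extends freely over $S^1\times C_{K_j}$ by rotating the factor $S^1$. The manifold $X_j$ is simply connected by (E2). It contains a surface of odd square, and it has the same $\chi$ and $\sigma$ as $X$. Therefore $X_j/\mathbb Z_n$ is homeomorphic to $Q_n(a,b)$.

We have $b_2^+(X)=n(a+1)-1>1$, so (K) gives
$$SW_{X_j}=SW_X+j\,(t-t^{-1})^2\,SW_X .$$
Here $SW_X\neq0$ by (T), and $t=[R]$ has infinite order by (E1). The ring $\mathbb Z[H_2(X)]$ is a domain, so $(t-t^{-1})^2SW_X\ne0$. Hence $\|SW_{X_j}\|\to\infty$.

So the $X_j$ represent infinitely many oriented diffeomorphism types. A connected manifold has only two orientations, so they also represent infinitely many unoriented types. The same holds for the quotients $X_j/\mathbb Z_n$, because diffeomorphisms lift to universal covers. ∎

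**Proof of Theorem A.** Reversing the orientation if necessary, assume $b\ge a\ge10$. A good surface remains good when we blow up symplectically at points away from it.

- If $a$ is odd, blow up $B_a$ at $b-a$ points away from its good torus. This gives a 1-block of type $(a,b)$.
- If $a$ is even, blow up $B_{a-1}$ at $b-a$ points away from its good genus two surface. Lemma 1 gives a 2-block of type $(a,b)$.

Since $n$ is even, Lemma 2 gives an $n$-block of type $(a,b)$ in both cases. Lemma 3 completes the proof. ∎

## 4. Proof of Theorem B

This section is not needed for Theorem A. It uses three further results.

- Minimality of a closed symplectic 4-manifold is equivalent to the absence of smoothly embedded spheres of square $-1$ [Li]. A symplectic fibre sum of two minimal manifolds along surfaces of positive genus is minimal [U, Theorem 1.1].
- A closed, simply connected, minimal symplectic 4-manifold is irreducible [HKo]. That is, every connected sum decomposition of it has a homotopy sphere as one summand.
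- There are only finitely many homeomorphism types of closed oriented 4-manifolds with given finite fundamental group, Euler characteristic and signature [HK1, p. 87].

**Step 1: a family of 2-blocks.** Let $(Y,R,\tau)$ be the 2-block of type $(10,10)$ that Lemma 1 produces from $B_9$. It is minimal, being a symplectic sum of two copies of $B_9$.

A second fixed circle $c'$ of $r$ gives a second Lagrangian torus $R'$, disjoint from $R$, near which $\tau$ also has the form (1). Since $S\setminus(c\cup c')$ is connected, the argument of Lemma 1 shows that $Y\setminus(R\cup R')$ is simply connected. By (E1) and (G), we may choose the perturbation so that both tori are symplectic.

Let $Y_j$ be obtained by knot surgery on $R'$ with the connected sum of $j$ figure-eight knots, and let $Y_0=Y$. As in Lemma 3, $\tau$ extends to a free involution of $Y_j$. By (E2), $Y_j\setminus R$ is simply connected.

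The knot is fibred, so $Y_j$ is a symplectic sum of $Y$ with $S^1\times M$, where $M$ is zero surgery on the knot [FS2]. The second summand is spin, hence minimal. Thus $Y_j$ is minimal, and $R$ is still symplectic in it.

**Step 2: introducing $\Gamma$.** We adapt Gompf's construction of symplectic manifolds with prescribed fundamental group [G], of which a signature zero version appears in [BH].

Choose a surface $\Sigma$ and an epimorphism $\rho:\pi_1\Sigma\to\Gamma$. Let $\widetilde\Sigma$ be the corresponding cover. Choose smooth loops $\gamma_0,\dots,\gamma_k:S^1\to\Sigma$ such that:

- $\rho(\gamma_0)$ has order two, which is possible because $|\Gamma|$ is even;
- $\gamma_1$ is null-homotopic;
- $\gamma_2,\dots,\gamma_k$ normally generate $\ker\rho$.

After a small free homotopy, their graphs in the 3-manifold $S^1\times\Sigma$ are disjoint. Then
$$T_\ell=\{(u,z,\gamma_\ell(z))\}\subset T^2\times\Sigma$$
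are disjoint tori of square zero. They are symplectic, since the product form restricts on each to the area form of $T^2$.

Form $Q_j$ from $T^2\times\Sigma$ by the following fibre sums. Along each of $T_1,\dots,T_k$, attach a copy of $B_{11}$ by its good torus. Along $T_0$, attach $Y_j/\tau$ by the torus $R/\tau$, matching the coordinates $(u,z^2)$ on $R/\tau$ with $(u,z)$ on $T_0$.

The exterior of the good torus in $B_{11}$ is simply connected. The exterior of $R/\tau$ has fundamental group $\mathbb Z_2$. In this group the $u$-circle and the meridian are trivial, and the $z^2$-circle is the generator. So in van Kampen's theorem the attached pieces add no generators and kill the meridians of all the $T_\ell$. Writing $u,z$ also for the generators of $\pi_1T^2$, we get
$$\pi_1Q_j=\pi_1(T^2\times\Sigma)\big/\big\langle\!\big\langle\, u,\ (z\gamma_0)^2,\ z\gamma_1,\dots,z\gamma_k\,\big\rangle\!\big\rangle=\Gamma .$$
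For the last equality, the relation $z\gamma_1=1$ kills $z$, and $\gamma_0^2$ lies in $\ker\rho$.

Also $\sigma(Q_j)=0$ and $\chi(Q_j)=22+24k$. Hence $b_2^+(Q_j)=10+12k$ is even.

**Step 3: irreducibility.** The group $\mathbb Z_2$ of the piece attached along $T_0$ injects into $\Gamma$, because its generator maps to a conjugate of $\rho(\gamma_0)$. Hence the universal cover $X_j$ of $Q_j$ is a fibre sum of $T^2\times\widetilde\Sigma$ with $k|\Gamma|$ copies of $B_{11}$ and $|\Gamma|/2$ copies of $Y_j$, along the lifts of the $T_\ell$. All these tori are symplectic and all the summands are minimal. So $X_j$ is minimal symplectic, and therefore irreducible.

Suppose $Q_j=Q'\#Q''$. Since $\Gamma$ is finite, one summand, say $Q''$, is simply connected. Then $X_j$ has $|\Gamma|\ge2$ connected summands $Q''$, so $Q''$ must be a homotopy sphere. Thus $Q_j$ is irreducible.

**Step 4: infinitely many smooth structures.** The manifold $X_j$ is obtained from $X_0$ by knot surgery on the $|\Gamma|/2$ copies of $R'$. The meridian of each copy is null-homotopic in the corresponding copy of $Y\setminus(R\cup R')$. Since $X_0$ is simply connected, the joint complement of these tori is simply connected.

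By (E2), the remaining tori keep this property after each surgery, so (K) applies successively. Writing $t_\nu$ for the classes of the tori, we obtain
$$SW_{X_j}=SW_{X_0}\cdot\prod_\nu\big(3-t_\nu^2-t_\nu^{-2}\big)^j .$$

By (T) and (E1), the Laurent polynomial $SW_{X_0}\prod_\nu(t_\nu^2-1)$ is nonzero. So it is nonzero at some character $\xi:H_2(X_0)\to S^1$. At $\xi$, every factor $3-t_\nu^2-t_\nu^{-2}$ is real and greater than $1$. Therefore
$$\|SW_{X_j}\|\ \ge\ |SW_{X_j}(\xi)|\ \longrightarrow\ \infty .$$

As in Lemma 3, the $Q_j$ represent infinitely many diffeomorphism types. They lie in finitely many homeomorphism types, so one homeomorphism type contains infinitely many of these diffeomorphism types. ∎
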